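\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\fk}{\mathfrak k}
\newcommand{\bp}{\mathbf p}
\newcommand{\m}{\mathsf m}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}
\title[Density theorems with prescribed ends]{Density theorems with prescribed ends for initial data sets with boundary}
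\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an asymptotically flat initial data set with compact boundary which satisfies the dominant energy condition and $E>|P|$ can be approximated by data with any prescribed asymptotics of the same energy-momentum, keeping the energy condition and the null expansion of the boundary. In particular, exact Schwarzschild ends are dense at fixed energy-momentum. The perturbations can always be confined to an arbitrary neighborhood of infinity if and only if the end is not stationary. Harmonic asymptotics can be reached by such localized perturbations without exception. As an application, we combine given black hole initial data sets into one whose boundary is outermost. All results hold in every dimension $n\ge3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many arguments about mass start by exchanging the given initial data for nearby data whose form at infinity is explicit. R.~Schoen and S.-T.~Yau \cite{SY} introduced this step for scalar-flat metrics. It is still needed in the recent proofs of the spacetime positive mass theorem in all dimensions \cite{BW,HKLZ,Tsang}.

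An \emph{initial data set} $(M^n,g,k)$ consists of a Riemannian manifold and a symmetric $2$-tensor. With $\pi^{ij}=k^{ij}-(\tr_gk)g^{ij}$, its \emph{constraints} are
\[\mu=\tfrac12\big(R_g-|k|_g^2+(\tr_gk)^2\big),\qquad J=\Div_g\pi .\]
The \emph{dominant energy condition} (DEC) is $\mu\ge|J|_g$, and \emph{vacuum} means $\mu=|J|_g=0$. The outer null expansion of a hypersurface $\Sigma$ is $\theta^+=H+\tr_\Sigma k$. On $\partial M$ we compute it with the normal pointing into $M$. We write $(E,P)$ for the ADM energy-momentum of an end.

J.~Corvino and Schoen \cite{CS} showed that \emph{harmonic asymptotics} are dense among vacuum data, and M.~Eichmair, L.-H.~Huang, D.~Lee and Schoen \cite{EHLS} showed the same under the DEC. Lee, M.~Lesourd and R.~Unger \cite[Theorem 1.1]{LLU} allowed a compact boundary and kept its null expansion fixed. These theorems produce one particular kind of end, they change $(E,P)$, and they change the data on all of $M$. The purpose of this paper is to find out how far these three features can be avoided.

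We call two data sets \emph{$\ve$-close} if their difference is less than $\ve$ in $W^{2,p}_{-q}\times W^{1,p}_{-q-1}$ and, when the masses are finite, their constraints differ by less than $\ve$ in $L^1$. Precise definitions are in Section \ref{defs}.

\begin{thm}[Density theorem with prescribed ends]\label{main}
Let $(M^n,g,k)$, $n\ge3$, be a complete asymptotically flat initial data set with compact boundary, as in \cite{LLU}, which satisfies the DEC and has $E>|P|$ in each end. Let $p>n$, and let $\frac{n-2}2<q<n-2$ be less than the decay rate of $(g,k)$. For each end of $M$, choose an arbitrary asymptotically flat end which satisfies the DEC and has the same energy-momentum.

Then for every $\ve>0$ there is an initial data set $(\tilde g,\tilde k)$ on $M$ which satisfies the DEC, is $\ve$-close to $(g,k)$, has $\tilde\theta^+=\theta^+$ on $\partial M$, and \emph{equals} the chosen ends outside a compact set. If $(g,k)$ and the chosen ends are vacuum and $q<\frac{n-1}2$, then $(\tilde g,\tilde k)$ can be taken to be vacuum.
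\end{thm}

The chosen ends may be boosted Schwarzschild slices, or vacuum ends with harmonic asymptotics (Lemma \ref{models}). Both classes are therefore dense \emph{at fixed energy-momentum}. No parity condition is assumed, so the angular momentum and center of mass need not exist.

\begin{rk}
The hypothesis $E>|P|$ cannot be weakened to $E\ge|P|$. By the rigidity in \cite{SY2}, the nonflat zero-mass end $((1+x^1|x|^{-3})^4\delta,0)$ cannot be attached to Euclidean $\R^3$. The vacuum statement, which covers all admissible $q$ when $n=3$, is false for $q>\frac{n-1}2$. See Remark \ref{threshold}.
\end{rk}

Our second theorem concerns perturbations supported near the infinity of one end. Let $M_R$ be the complement in $M$ of the part $\{|x|>R\}$ of that end. We call the end \emph{stationary} if, for large $|x|$, it is vacuum and has Killing initial data tending to a constant timelike vector.

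\begin{thm}[Localized density theorem]\label{local}
Let $n\ge3$, $p>n$ and $0<q<n-2$. Let $(M^n,g,k)$ be any initial data set which satisfies the DEC and has an asymptotically flat end. For all $R$ and $\ve>0$ there is an initial data set $(\tilde g,\tilde k)$ which satisfies the DEC, equals $(g,k)$ on $M_R$, is $\ve$-close to $(g,k)$, and for large $|x|$ has any one of the following forms.
\begin{enumerate}[(a)]
\item It is vacuum with harmonic asymptotics. In this case $(\tilde g,\tilde k)$ is also vacuum wherever $(g,k)$ is.
\item If the mass is finite and $E\ge|P|$: it is a boosted Schwarzschild slice with energy-momentum $(E+t,P)$, where $t>0$ is any sufficiently small number.
\item If the mass is finite, $|E|\ne|P|$, and the end is not stationary: it is any prescribed end which satisfies the DEC and has energy-momentum $(E,P)$. The last sentence of Theorem \ref{main} applies here too.
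\end{enumerate}
\end{thm}

Since $M_R$ is untouched, it may be incomplete or have arbitrary ends and noncompact boundary, and all boundary data are preserved. Parts (b) and (c) include the borderline rate $q=\frac{n-2}2$. In (a), instead of vacuum, we can arrange the strict DEC near infinity and wherever it held before, with constraints that decay as fast as desired.

The exception in (c) is necessary.

\begin{thm}[Stationary ends]\label{rigid}
Suppose that the end is stationary and $E>|P|$. There are $R$ and $\ve>0$ such that every data set which satisfies the DEC, equals $(g,k)$ on $M_R$, and is $\ve$-close to $(g,k)$ has
\[\tilde E^2-|\tilde P|^2\ge E^2-|P|^2 .\]
If equality holds, the two ends are, near infinity, slices of the same stationary vacuum spacetime. In particular, the new end can be a boosted Schwarzschild slice of the same mass only if this spacetime is Schwarzschild near infinity.
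\end{thm}

Thus for $E>|P|$ the conclusion of Theorem \ref{local}(c) holds if and only if the end is not stationary. We do not decide when it holds for $|E|=|P|$.

Gluing a vacuum end to a Kerr end with nearby charges goes back to Corvino--Schoen \cite{CS} and P.~Chru\'sciel--E.~Delay \cite{CD}; see also \cite[Corollary 1.5]{LLU}. Corvino and Huang \cite{CH} glued $C^{4,\alpha}\times C^{3,\alpha}$ data under the DEC to some member of an admissible family, with a strict increase of energy and without preserving vacuum. They also localized the density theorem under a no-kernel hypothesis. Huang, Schoen and M.-T.~Wang \cite{HSW} prescribed the angular momentum and center of mass of three-dimensional vacuum data at fixed $(E,P)$. The closest result to ours is due to Y.~Mao, S.-J.~Oh and Z.~Tao \cite{MOT}, who sharpened the obstruction-free gluing of S.~Czimek and I.~Rodnianski \cite{CR}: two vacuum ends in dimension three can be glued if their energy-momenta differ by a vector with $\Delta E>|\Delta P|$.

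Theorems \ref{main} and \ref{local}(c) concern the vertex $\Delta E=|\Delta P|=0$ of this cone. In Section \ref{attach} we adapt the method of \cite{MOT} to matter and to all dimensions, with the estimates that density requires. It then remains to \emph{lower} the energy-momentum slightly in a timelike direction. For Theorem \ref{main} we do this by a homothety, whose effect on $\theta^+$ is cancelled at almost no cost by tilting the slice in a thin collar of $\partial M$. For Theorem \ref{local}(c) we use a version at infinity of the principle that mass minimizers are stationary, developed by Huang--Lee \cite{HL} and S.~Hirsch--Huang \cite{HH}. The proof of Theorem \ref{rigid} descends from the second variation arguments at Minkowski space in \cite{BD,CBM}. In the time-symmetric setting, Z.~An and Huang \cite{AH} recently proved that strictly stable static metrics locally minimize the mass.

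Finally, Lee, Lesourd and Unger combined their theorem with \cite{CaS} to join several data sets bounded by outermost MOTS (hypersurfaces with $\theta^+=0$), and asked whether the resulting boundary can be guaranteed to be outermost. The proof of Theorem \ref{local}(a) gives a way of joining them, without the cones of \cite{CaS}, for which the answer is always yes. By a \emph{trapped region} we mean a closed domain which meets the end in a bounded set, and whose boundary in the interior of $M$ is $C^2$ with $\theta^+\le0$ for the outward normal.

\begin{thm}[Several black holes]\label{bodies}
Let $(M^j,g_j,k_j)$, $1\le j\le K$, be $n$-dimensional initial data sets satisfying the DEC, each with an asymptotically flat end. For every large $R$, the manifold obtained from $\R^n$ by replacing $K$ disjoint balls by the $M^j_R$ carries data such that:
\begin{itemize}
\item the DEC holds, and the data equal $(g_j,k_j)$ on $M^j_R$;
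\item the end is vacuum with harmonic asymptotics, and the data are vacuum everywhere if all $(g_j,k_j)$ are;
\item if the masses are finite, $(E,P)$ is as close as we like to $\sum_j(E_j,P_j)$;
\item every trapped region lies in the disjoint union of the $M^j_R$.
\end{itemize}
In particular, if each $\partial M^j$ is an outermost MOTS, then so is the new boundary.
\end{thm}

For three-dimensional vacuum data, many-body gluing and horizons with several components were studied in \cite{CMa,CCI}.

\section{Preliminaries}

\subsection{Notation and definitions}\label{defs}

Fix $n\ge3$, $p>n$, $0<q<n-2$ and $0<\alpha<1$. Data are \emph{regular} if they are locally $C^{2,\alpha}\times C^{1,\alpha}$. All data in the theorems above are regular. Let $B_r=\{|x|<r\}$, $A=\{1<|x|<2\}$ and $\langle x\rangle=1+|x|$. Fix a smooth $\chi:\R^n\to[0,1]$ equal to $1$ on $B_{5/4}$ and supported in $B_{7/4}$, and put $\chi_r(x)=\chi(x/r)$.

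The norm of $f$ in $W^{j,p}_{-s}(\R^n)$ is the $\ell^p$ norm of the sequence
\begin{equation}\label{dyadic}
\|f\|_{W^{j,p}(B_1)},\qquad 2^{is}\|f(2^i\,\cdot)\|_{W^{j,p}(A)}\quad(i\ge0).
\end{equation}
This is equivalent to the usual weighted norm. When $q=\frac{n-2}2$, we use $\ell^2$ in place of $\ell^p$ in all of these spaces. They are separable and reflexive, and $C_c^\infty$ is dense in them. The Laplacian $\Delta:W^{2,p}_{-q}\to L^p_{-q-2}$ is an isomorphism \cite{Bartnik}; the $\ell^2$ case follows by interpolation between nearby weights. If $q\ge\frac{n-2}2$, then $L^p_{-q-1}\subset L^2$ and $L^p_{-q}\cdot L^p_{-q-2}\subset L^1$.

We write data on $\R^n$ as $u=(h,\pi)$, where $g=\delta+h$, and we abbreviate $u'=(\partial h,\pi)$. Let
\[\X=W^{2,p}_{-q}\times W^{1,p}_{-q-1},\qquad \Y=L^p_{-q-2}(\R^n;\R^{1+n}),\]
and let $\X_0$, $\Y_0$ be the subspaces of elements vanishing on $B_1$. For $u\in\X$, the quantity $|h|+\langle x\rangle|u'|$ is at most $C\|u\|\langle x\rangle^{-q}$, and it is $o(|x|^{-q})$.

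\begin{defn}
An end $\{|x|\ge r_0\}$ is \emph{asymptotically flat} if $(g-\delta,\pi)$ is the restriction of an element of $\X$. It has \emph{finite mass} if also $q\ge\frac{n-2}2$ and $(\mu,J)$ is integrable on it. An end with an energy-momentum is always understood to have finite mass.
\end{defn}

In \cite{LLU}, $M$ is the union of a compact set and finitely many ends, $(\mu,J)\in L^1$, and $g-\delta=O_2(|x|^{-q_0})$, $k=O_1(|x|^{-q_0-1})$ for a \emph{decay rate} $q_0>\frac{n-2}2$. Such ends have finite mass in our sense for $\frac{n-2}2\le q<q_0$. We represent an end by $u=(1-\chi_r)(g-\delta,\pi)\in\X$ for a fixed large $r$. Every change that we make to $u$ is supported where $u$ agrees with the original data, and so defines data on $M$.

We use the constraint map
\[\Phi(u)=(\mu,\,g^{1/2}J),\]
where $g^{1/2}$ is the positive square root of the matrix $(g_{ij})$. This is a variant of the modified operator of \cite{CH}. The DEC says exactly that $\Phi(u)$ takes values in the fixed convex cone $\cK=\{(a,b)\in\R^{1+n}:a\ge|b|\}$, which is self-dual for the Euclidean dot product. We have $\Phi=L+\cN$, where
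\begin{gather}
Lu=(L_0h,\ \partial_j\pi^{ij}),\qquad L_0h=\tfrac12(\partial_i\partial_jh_{ij}-\Delta\tr h),\notag\\
\cN(u)=\partial_i\big(\mathsf A^i(h)u'\big)+\mathsf B(h)(u',u'),\qquad \mathsf A^i(0)=0.\label{structure}
\end{gather}
Here $\mathsf A^i(h)$ is linear and $\mathsf B(h)$ is bilinear, and both depend smoothly on $h$. The map $\cN$ is smooth into $\Y$, and also into $L^1$ if $q\ge\frac{n-2}2$. It vanishes to second order at $0$, and we call its quadratic part $\cN_2$. For finite mass, the divergence theorem gives
\begin{equation}\label{ADM}
\bp(u):=\int Lu\,dx=\int\big(\Phi(u)-\cN(u)\big)\,dx=(n-1)|S^{n-1}|\,(E,P).
\end{equation}

Put $u^\lambda(x)=(h(\lambda x),\lambda\pi(\lambda x))$. Then $\Phi(u^\lambda)(x)=\lambda^2\Phi(u)(\lambda x)$ and $\bp(u^\lambda)=\lambda^{2-n}\bp(u)$. The truncation $u^{[\lambda]}=(1-\chi_{1/4})u^\lambda$ equals $u^\lambda$ outside $B_{1/2}$. As $\lambda\to\infty$,
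\begin{equation}\label{scaling}
\|u^{[\lambda]}\|_\X=o(\lambda^{-q}),\qquad\text{and}\qquad \|v\|_\X\simeq\lambda^q\|v^\lambda\|_\X\ \text{ if $v=0$ on $B_{\lambda/4}$}.
\end{equation}

\subsection{Solution operators}

Let $\fk$ be the kernel of the formal adjoint $L^*$. It consists of the pairs of an affine function and a Euclidean Killing field. For compactly supported $f$, define $\langle f\rangle\in\fk^*$ by $\langle f\rangle(\xi)=\int\xi\cdot f$. For $z\in\R^{1+n}$, define $\sigma_z\in\fk^*$ by $\sigma_z(\xi)=\xi(0)\cdot z$. For $n=3$, operators like the following one were constructed in \cite{MOT}.

\begin{lem}\label{S}
There is a pseudodifferential operator $S:(f^0,f^i)\mapsto(h,\pi)$ with compactly supported kernel, in which $f^0\mapsto h$ has order $-2$ and $(f^i)\mapsto\pi$ has order $-1$, with the following property. If $f$ is supported in $\bar A$ and $\langle f\rangle=0$, then $Sf$ is supported in $\bar A$ and $LSf=f$.
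\end{lem}

\begin{proof}
On a bounded domain which is starlike with respect to a ball, the Bogovski\u\i\ operator is pseudodifferential of order $-1$, preserves supports in the closed domain, and inverts $\Div$ up to a fixed bump function times $\int f$ \cite{CMc}. Cover $A$ by finitely many such domains, use a partition of unity, and write the differences of the bump functions as divergences of fields in $C_c^\infty(A)$. We obtain an operator $\mathcal B$ of order $-1$, with compactly supported kernel, which preserves supports in $\bar A$ and satisfies $\Div\mathcal Bf=f$ for all $f$ supported in $\bar A$ with $\int f=0$. Put
\[\gamma_{ij}=\big(\mathcal B(\mathcal Bf^0)_i\big)_j+\big(\mathcal B(\mathcal Bf^0)_j\big)_i,\qquad \beta_{ij}=(\mathcal Bf^i)_j,\qquad\kappa_{ijl}=\big(\mathcal B(\beta_{ij}-\beta_{ji})\big)_l,\]
\[h=\gamma-\tfrac{\tr\gamma}{n-1}\delta,\qquad \pi^{ij}=\tfrac12(\beta_{ij}+\beta_{ji})+\tfrac12\partial_l(\kappa_{ilj}+\kappa_{jli}).\]
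If $\langle f\rangle=0$, then $(\mathcal Bf^0)_i$ and $\beta_{ij}-\beta_{ji}$ have integral zero, by integration by parts. Hence $L_0h=\frac12\partial_i\partial_j\gamma_{ij}=f^0$ and $\partial_j\pi^{ij}=f^i$.
\end{proof}

For a small $Z=(Z^0,Y)\in W^{2,p}_{-q}$, put $U=1-\frac{n-2}{2(n-1)}Z^0$, $\mathfrak LY=\mathcal L_Y\delta-(\Div Y)\delta$, and
\[\Psi(Z)=\Big((U^{\frac4{n-2}}-1)\delta,\ U^{-\frac6{n-2}}\mathfrak LY\Big),\qquad \cH Z=D\Psi_0Z=\big(-\tfrac2{n-1}Z^0\delta,\ \mathfrak LY\big).\]
Then $L\cH=\Delta$. An end has \emph{harmonic asymptotics} if $u=\Psi(Z)$ for large $|x|$, where $Z$ is a constant multiple of $|x|^{2-n}$ up to $O_{2,\alpha}(|x|^{1-n})$.

This expansion is automatic when the constraints of $\Psi(Z)$ decay rapidly in $C^{0,\alpha}$. For $q>\frac{n-2}2$ this is \cite[Proposition 24]{EHLS}, in the form \cite[Lemma 2.6]{LLU}. For smaller $q$, the constraint equations read $\Delta Z=O(|\partial Z|^2+|\Phi|)$. They improve the rate $q$ to any rate below $\min(2q,n-2)$, and finitely many steps reduce us to the first case.

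\begin{lem}\label{models}
Every vector is the energy-momentum of a vacuum end with harmonic asymptotics, and also of an end satisfying the strict DEC.
\end{lem}

\begin{proof}
Take $\phi\in C_c^\infty$ with $\int\phi=1$, and let $\psi$ be zero or a small positive Schwartz function. For small $z\in\R^{1+n}$, the inverse function theorem solves $\Phi(\Psi(Z))=\phi z+(\psi,0)$, and $Z$ is smooth by elliptic regularity. By \eqref{ADM}, $z\mapsto\bp(\Psi(Z))$ is $C^1$-close to the identity, so its image contains a neighborhood of $0$. Now rescale.
\end{proof}

For $f\in\Y$, define
\begin{equation}\label{Sinfty}
\begin{aligned}
S_\infty f&=(1-\chi)\cH\Delta^{-1}f+SL(\chi\cH\Delta^{-1}f),\\
V(f)&=S_\infty f+(1-\chi)(\Psi-\cH)(\Delta^{-1}f)\qquad(f\text{ small}).
\end{aligned}
\end{equation}
If $f\in\Y_0$, then $L(\chi\cH\Delta^{-1}f)$ is supported in $\bar A$ and annihilates $\fk$. So $S_\infty:\Y_0\to\X_0$ is a bounded right inverse of $L$. Moreover $V(f)\in\X_0$, and $V(f)=\Psi(\Delta^{-1}f)$ outside $B_2$. The next lemma is proved in Appendix \ref{app}.

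\begin{lem}\label{reg}
Let $\bar u\in\X$ be regular, and let $\bar u$ and $f\in\Y_0$ be sufficiently small. Let $v$ be $S_\infty f$ or $V(f)$, or let $v=Sf$ with $f$ as in Lemma \ref{S}. If $\Phi(\bar u+v)\in C^{0,\alpha}_{\mathrm{loc}}$, then $v$ is regular.
\end{lem}

\subsection{Killing initial data and the second variation}

In this subsection $q\ge\frac{n-2}2$. We identify a lapse-shift pair $(N,X)$ with $\xi=\sqrt{\det g}\,(N,g^{1/2}X)$, so that
\[\xi\cdot\Phi(u)\,dx=\big(N\mu+g(X,J)\big)\,dv_g .\]
The part of the adjoint equation $D\Phi_u^*\xi=0$ which comes from varying $\pi$ is
\begin{equation}\label{KID}
\mathcal L_Xg+2Nk=0 .
\end{equation}
On vacuum data, a solution of $D\Phi_u^*\xi=0$ is called a \emph{KID}. Suppose that $N>0$ and \eqref{KID} holds. Then the \emph{Killing development}
\[\mathbf g=-N^2dt^2+g_{ij}(dx^i+X^idt)(dx^j+X^jdt)\]
induces $(g,k)$ on $\{t=0\}$, and it is Ricci-flat if and only if $u$ is vacuum and $(N,X)$ is a KID \cite{Moncrief,BC97}. This comes from a pointwise identity which is linear in second derivatives, so it holds for $g,N,X\in W^{2,p}_{\mathrm{loc}}$. An end is \emph{stationary} if for large $|x|$ it is vacuum and has a KID in $z+W^{2,p}_{-q}$ with $z\in\Int\cK$.

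The following relation is due to R.~Beig and Chru\'sciel \cite{BC96}. We give a proof at our regularity.

\begin{lem}\label{BC}
If an end has finite mass and $(N,X)\in(a,b)+W^{2,p}_{-q}$ satisfies \eqref{KID} for large $|x|$, then $aP=-Eb$.
\end{lem}

\begin{proof}
By \eqref{KID}, the tensor $\Theta=\mathcal L_X\delta+b^i\partial_ih+2a(\pi-\frac{\tr\pi}{n-1}\delta)$ is $o(|x|^{-1-2q})$, hence $o(|x|^{1-n})$. Also $L_0\Theta=\partial_i(b^iL_0h+a\,\partial_j\pi^{ij})$. Test this identity against $x^l\chi_r$, whose Hessian is $O(r^{-1})$ and is supported where $|x|\simeq r$. As $r\to\infty$, the left side tends to zero. By \eqref{ADM}, the right side tends to a nonzero multiple of $b^lE+aP^l$.
\end{proof}

For $z=(a,b)$ and $w\in\X$, let
\[Q_z(w)=-\int z\cdot\cN_2(w)=-\int z\cdot\mathsf B(0)(w',w').\]
This is a bounded quadratic form in $w'\in L^2$. If $w=(h,\pi)$ satisfies $Lw=0$, then
\begin{equation}\label{Q}
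\begin{aligned}
Q_z(w)=\int&\ \tfrac a8\big(|\partial h|^2-2|\Div h|^2+2\Div h\cdot\partial\tr h-|\partial\tr h|^2\big)\\
&+\tfrac a2\big(|\pi|^2-\tfrac1{n-1}(\tr\pi)^2\big)+\tfrac12b^i\pi^{jl}\partial_ih_{jl}.
\end{aligned}
\end{equation}
Indeed, when $Lw=0$, factors such as $\sqrt{\det g}$ and $g^{1/2}$ do not affect the quadratic part of the constraints. The first line is then the usual quadratic part of $-\frac a2\int R_g\,dv_g$. The last term comes from the Christoffel symbols in $\Div_g\pi$, after integrating by parts and using $\partial_j\pi^{ij}=0$.

\section{Density theorems}

\subsection{Localized harmonic asymptotics}\label{harm}

\begin{proof}[Proof of Theorem \ref{local}(a)]
For large $\lambda>R$, put $\bar u=\chi u^{[\lambda]}$ and $\bar f=\chi\Phi(u^{[\lambda]})$. Then $\bar f-\Phi(\bar u)\in\Y_0$ has norm $o(\lambda^{-q})$. For $f\in\Y_0$, the equation $\Phi(\bar u+V(f))=\bar f$ is equivalent to
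\[f=\bar f-\Phi(\bar u)-L\big(V(f)-S_\infty f\big)-\big(\cN(\bar u+V(f))-\cN(\bar u)\big).\]
The right side lies in $\Y_0$, and its derivative in $f$ is $O(\|\bar u\|+\|f\|)$. The contraction principle gives a solution with $\|f\|=o(\lambda^{-q})$, and $V(f)$ is regular by Lemma \ref{reg}.

Now $\bar u+V(f)$ equals $u^{[\lambda]}$ on $B_1$ and $\Psi(\Delta^{-1}f)$ outside $B_2$. Undoing the scaling, we obtain data $\tilde u$ which agree with $(g,k)$ on $M_\lambda$, satisfy $\Phi(\tilde u)=\chi_\lambda\Phi(u)$, and have harmonic asymptotics. As $\lambda\to\infty$, we have $\tilde u\to u$ in $\X$ by \eqref{scaling}, and the constraints converge in $L^1$ if the mass is finite.

For the variant with the strict DEC, add $(\psi,0)$ to $\bar f$. Here $\psi$ is smooth, vanishes on $\bar B_1$, is positive elsewhere, and is as small and rapidly decaying as we please.
\end{proof}

\subsection{Attaching an end of slightly larger energy}\label{attach}

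Through the end of Section \ref{stat} we assume $q\ge\frac{n-2}2$. A difference of energy-momentum between two ends can be supplied either by matter or by gravitational waves. We first construct the waves. The use of disjoint bumps follows \cite{MOT}.

\begin{lem}\label{waves}
Let $z\in\Int\cK$. There are a closed ball $D\subset\fk^*$ centered at $\sigma_z$ and a continuous map $\sigma\mapsto w_\sigma$ from $D$ to a finite-dimensional subspace of $C_c^\infty(A)\cap\ker L$ such that $\langle\cN_2(w_\sigma)\rangle=-\sigma$.
\end{lem}

\begin{proof}
Let $\omega$ be a unit vector. Since $n\ge3$, there is a trace-free symmetric matrix $e$ with $e\omega=0$ and $|e|=1$. For any function $\phi$, the tensor
\[\Gamma[\phi]_{ij}=(e_{ij}\omega_k\omega_l+e_{kl}\omega_i\omega_j-e_{il}\omega_k\omega_j-e_{kj}\omega_i\omega_l)\,\partial_k\partial_l\phi\]
is symmetric and divergence-free. Take $\psi\in C_c^\infty$ with $\int\psi^2=8$, and put
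\[\gamma=-\nu^{-3}\Gamma[\psi\sin(\nu\omega\cdot x)],\qquad h=\gamma-\tfrac{\tr\gamma}{n-1}\delta,\qquad\pi=-\tfrac12\nu^{-2}\Gamma[\psi\cos(\nu\omega\cdot x)].\]
Then $w=(h,\pi)$ satisfies $Lw=0$. Up to $O(\nu^{-1})$, we have $\partial h=\psi\cos(\nu\omega\cdot x)\,\omega\otimes e$ and $\pi=\frac12\psi\cos(\nu\omega\cdot x)\,e$. By \eqref{Q}, $-\int\cN_2(w)\to(1,\omega)$ as $\nu\to\infty$. Replacing $w$ by $\lambda^{(n-2)/2}w^\lambda(\cdot-y)$ preserves this integral and concentrates $\cN_2(w)$ at $y$ as $\lambda\to\infty$. Hence, for $y\in A$, the functional $\sigma_{y,\omega}(\xi)=\xi(y)\cdot(1,\omega)$ is a limit of functionals $-\langle\cN_2(w)\rangle$ with $w\in\ker L$ supported arbitrarily near $y$.

We claim that $\sigma_z$ is interior to the convex cone generated by the $\sigma_{y,\omega}$. If not, some $\xi\in\fk\setminus\{0\}$ takes values in $\cK$ on $A$ and has $z\cdot\xi(0)\le0$. As $2\xi(0)=\xi(y)+\xi(-y)$ and $z\in\Int\cK$, this forces $\xi=0$ on $A$, a contradiction.

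Thus $\sigma_z$ is a combination, with positive coefficients, of finitely many $\sigma_{y,\omega}$ which span $\fk^*$. This property survives small changes of the spanning vectors. We may therefore make the points $y$ distinct, and then replace the vectors by $-\langle\cN_2(w_j)\rangle$, where the $w_j\in C_c^\infty(A)\cap\ker L$ have disjoint supports. Near $\sigma_z$ there are positive affine functions $c_j$ with $\sigma=-\sum c_j(\sigma)\langle\cN_2(w_j)\rangle$. Take $w_\sigma=\sum\sqrt{c_j(\sigma)}\,w_j$.
\end{proof}

\begin{prop}\label{glue}
Let $z\in\Int\cK$. There are $\eta,C>0$ with the following property. Let $0<\tau\le\eta$, and let $u_0,u_1\in\X$ be regular with
\[\ve_0:=\|u_0\|+\|u_1\|\le\eta\sqrt\tau,\qquad\big|\langle[L,\chi](u_0-u_1)\rangle-\tau\sigma_z\big|\le\eta\tau .\]
Put $\bar u=\chi u_0+(1-\chi)u_1$ and $\bar f=\chi\Phi(u_0)+(1-\chi)\Phi(u_1)$. Then each of the following can be achieved by a regular $v$ supported in $\bar A$:
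\begin{enumerate}[(i)]
\item $\|v\|\le C\ve_0$ and $\Phi(\bar u+v)=\bar f+\rho$, where $\rho\in C_c^\infty(A;\cK)$ and $|\rho|\le C\tau$;
\item $\|v\|\le C\sqrt\tau$ and $\Phi(\bar u+v)=\bar f$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a radial $\phi\ge0$ in $C_c^\infty(A)$ with $\int\phi=1$. For $\sigma\in\fk^*$, let $\Pi\sigma$ be the unique element of $\phi\fk$ with $\langle\Pi\sigma\rangle=\sigma$. Since $\Pi\sigma_z=\phi z$, the function $\Pi\sigma$ takes values in $\cK$ for all $\sigma$ near $\sigma_z$.

Let $w\in C_c^\infty(A)\cap\ker L$ be small. For $f\in L^p$ supported in $\bar A$ with $\langle f\rangle=0$, set
\[F=\Phi(\bar u)-\bar f+\cN(\bar u+w+Sf)-\cN(\bar u).\]
This is supported in $\bar A$, and $\Phi(\bar u)-\bar f=[L,\chi](u_0-u_1)+O(\ve_0^2)$ in $L^p$. The contraction principle solves $f=-F+\Pi\langle F\rangle$, continuously in $w$, with $\|f\|\le C(\ve_0+\|w\|^2)$. For $v=w+Sf$ we obtain
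\begin{gather*}
\Phi(\bar u+v)-\bar f=f+F=\Pi\langle F\rangle,\\
\langle F\rangle=\tau\sigma_z+\langle\cN_2(w)\rangle+O\big(\eta\tau+\ve_0^2+\ve_0\|w\|+\|w\|^3\big).
\end{gather*}
By Lemma \ref{reg}, $v$ is regular. The choice $w=0$ gives (i). For (ii), take $w=\sqrt\tau\,w_\sigma$ with $\sigma\in D$. Then $\sigma+\tau^{-1}\langle F\rangle=\sigma_z+O(\sqrt\eta)$ defines a continuous map of $D$ into itself. At a Brouwer fixed point, $\langle F\rangle=0$.
\end{proof}

\begin{prop}\label{approx}
Let $u_t$ $(t\ge0)$ and $u_t^*$ $(t>0)$ be regular data in $\X$ with integrable constraints. Suppose that, as $t\to0$, we have $u_t\to u_0$ in $\X$, $\Phi(u_t)\to\Phi(u_0)$ in $L^1$, and
\[\bp(u_t^*)-\bp(u_t)=tz+o(t)\quad\text{for some }z\in\Int\cK .\]
Then for all small $t>0$ there are radii $\lambda=\lambda_t\to\infty$ and regular data $\tilde u_t$, equal to $u_t$ on $B_\lambda$ and to $u_t^*$ outside $B_{2\lambda}$, such that $\tilde u_t\to u_0$ in $\X$, $\Phi(\tilde u_t)\to\Phi(u_0)$ in $L^1$, and
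\[\rho_t:=\Phi(\tilde u_t)-\chi_\lambda\Phi(u_t)-(1-\chi_\lambda)\Phi(u_t^*)\quad\text{takes values in }\cK .\]
If $q<\frac{n-1}2$, $u_t^*$ does not depend on $t$, and all the data are vacuum outside a fixed ball, then we can take $\rho_t=0$.
\end{prop}

\begin{proof}
Suppose $Lu\in L^1$ and $\xi\in\fk$. Since $\langle L(\chi u^\lambda)\rangle=0$,
\[\lambda^{n-2}\langle[L,\chi]u^\lambda\rangle(\xi)=-\int\chi_\lambda(x)\,\xi(x/\lambda)\cdot Lu\,dx=-\xi(0)\cdot\bp(u)+O\big(|\xi|\,I_\lambda(u)\big),\]
where $I_\lambda(u)=\int\min(1,|x|/\lambda)\,|Lu|$. So for small $t$, Proposition \ref{glue} applies to $u_t^{[\lambda]}$ and $(u_t^*)^{[\lambda]}$ with $\tau=t\lambda^{2-n}$, provided that $\lambda=\lambda_t$ satisfies
\begin{equation}\label{need}
\Lambda(t,\lambda):=\sum_{u\in\{u_t,u_t^*\}}\Big(\lambda^{n-2}\|u^{[\lambda]}\|^2+I_\lambda(u)\Big)=o(t).
\end{equation}
For fixed $t$ we have $\Lambda(t,\lambda)\to0$ as $\lambda\to\infty$, by \eqref{scaling} and dominated convergence. Choose $\lambda_t\ge1/t$ so large that \eqref{need} holds and that $\lambda^q\|u^{[\lambda]}\|$ and $\int_{|x|>\lambda}|\Phi(u)|$ are at most $t$ for both data sets. Apply (i) and undo the scaling. Then $\|\tilde u_t-u_t\|\le Ct$ and $\|\rho_t\|_{L^1}\le Ct$. This proves the first assertion.

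For the second we apply (ii). Put $s=2q-n+2\in[0,1)$. After undoing the scaling, the correction $v$ has norm at most $C\lambda^q\sqrt\tau=C\sqrt{t\lambda^s}$. If $s=0$, we are done. Suppose $s>0$, and let $a_i$ be the sequence \eqref{dyadic} of $u=u_t$ or $u_t^*$. Then $a_i\to0$ as $(t,i)\to(0,\infty)$. Since $Lu=-\cN(u)$ outside a fixed ball,
\[\lambda^sI_\lambda(u)\le C\lambda^{s-1}+C\sum_i\min(1,2^i/\lambda)\,(\lambda/2^i)^s\,a_i^2 .\]
Because $0<s<1$, it follows that $\lambda^s\Lambda(t,\lambda)\to0$ as $(t,\lambda)\to(0,\infty)$. Hence $\lambda_t=(\kappa/t)^{1/s}$ satisfies \eqref{need} for every fixed $\kappa>0$, and also if $\kappa=\kappa_t\to0$ slowly enough. With this choice, $\sqrt{t\lambda^s}$ and $\lambda^q\|u^{[\lambda]}\|$ both tend to zero, so $\tilde u_t\to u_0$.
\end{proof}

As $\cK$ is a convex cone, this construction preserves the DEC.

\begin{proof}[Proof of Theorem \ref{local}(b)]
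The vector $(E+t,P)$ is future timelike, so it is the energy-momentum of a boosted Schwarzschild end $u_t^*$. Apply Proposition \ref{approx} with $u_t=u$.
\end{proof}

\subsection{Prescribed ends with fixed null expansion}

Let $(M,g,k)$ be as in Theorem \ref{main}. On nearby data $(\hat g,\hat\pi)$, consider the modified constraint operator
\[\overline\Phi(\hat g,\hat\pi)=\big(2\hat\mu,\ \hat J^i+\tfrac12g^{ij}\hat g_{jl}J^l\big).\]
Nearby data with the same value of $\overline\Phi$ as $(g,\pi)$ satisfy the DEC (\cite{CH}; see \cite[Lemma 3.8]{LLU}). They are clearly vacuum if $(g,\pi)$ is. We take the following from \cite{LLU}.

\begin{prop}[Lee--Lesourd--Unger]\label{LLUprop}
There is a constant $C$ with the following property. Let $w$ be a smooth compactly supported variation of $(g,\pi)$, and let $\vartheta\in C^{1,\alpha}(\partial M)$. Then there is a curve of regular data through $(g,\pi)$, of class $C^1$ in $W^{2,p}_{-q}\times W^{1,p}_{-q-1}$, along which $\overline\Phi$ is constant and the null expansion of $\partial M$ is $\theta^++t\vartheta$. Its initial velocity differs from $w$ by at most
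\[C\big(\|D\overline\Phi\,w\|_{L^p_{-q-2}}+\|D\theta^+w-\vartheta\|_{W^{1-1/p,p}(\partial M)}\big).\]
\end{prop}

Indeed, the map $\hat{\mathcal P}$ in the proof of \cite[Proposition 3.10]{LLU} evaluates $(\overline\Phi,\theta^+)$ on the sum of a conformal deformation of $(g,\pi)$ and a smooth compactly supported tensor from a finite-dimensional space. It is shown there to have invertible differential. Add $tw$ to that tensor and apply the implicit function theorem. Regularity up to the boundary is established in the proof of \cite[Theorem 3.1]{LLU}, which uses only that the added tensor is smooth, small and compactly supported.

The next lemma says that $\theta^+$ can be rescaled with almost no effect on the constraints. The variation imitates a boost of the slice along $\partial M$.

\begin{lem}\label{tilt}
For every $\eta>0$ there is a smooth variation $w$, supported in any given neighborhood of $\partial M$, with
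\[\|D\overline\Phi\,w\|_{L^p}+\|D\theta^+w-\theta^+\|_{W^{1-1/p,p}(\partial M)}<\eta .\]
\end{lem}

\begin{proof}
Fix a smooth defining function $s\ge0$ of $\partial M$ such that $|\nabla s|_g$ is close to $1$ in $C^1(\partial M)$. Let $N=s\,\psi(s/r)$, where $\psi\in C_c^\infty(\R)$ equals $1$ near $0$. Let $k_r$ be a mollification of $k$ at scale $r$. Then $k_r\to k$ in $C^1$ near $\partial M$, and there
\[|N|+|k-k_r|\le Cr,\qquad|\nabla N|\le C,\qquad|\nabla^2N|+|\nabla^2k_r|\le C/r .\]
Consider the variation $\dot g=2Nk_r$, $\dot k=\nabla^2N$. We compute
\begin{align*}
\dot\mu&=\langle k_r-k,\nabla^2N\rangle_g-\tr_g(k_r-k)\,\Delta_gN+O(1),\\
\dot J&=\Div_g\nabla^2N-\nabla\Delta_gN+O(1)=\mathrm{Ric}(\nabla N)+O(1).
\end{align*}
Both are bounded uniformly in $r$ and supported in a collar of width $O(r)$. So the variation of $\overline\Phi$ is $O(r^{1/p})$ in $L^p$.

On $\partial M$ we have $\dot g=0$, $\dot H=|\nabla s|\tr_{\partial M}k_r$ and $\tr_{\partial M}\dot k=|\nabla s|H$. Hence $\dot\theta^+\to|\nabla s|\,\theta^+$ in $C^1(\partial M)$. Fix $r$ small, and approximate the variation by a smooth one in $W^{2,p}\times W^{1,p}$, a space on which $D\overline\Phi$ and $D\theta^+$ are bounded.
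\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $w$ from Lemma \ref{tilt}, and apply Proposition \ref{LLUprop} to $-w$ and $\vartheta=-\theta^+$. This gives data $(g_t,k_t)$ which satisfy the DEC and have null expansion $(1-t)\theta^+$. (If $\partial M=\emptyset$, let $(g_t,k_t)=(g,k)$.) On each end $w$ vanishes, so the initial velocity is $O(\eta)$ there. Also $\mu_t=\mu$ and $J_t^i=J^i-\frac12g^{ij}(g_t-g)_{jl}J^l$. By \eqref{ADM}, if $\bp$ is the original energy-momentum vector of an end, its new value is $\bp+t\dot\bp+o(t)$ with $|\dot\bp|\le C\eta$.

Now let $c=1-t$. The data $(c^2g_t,ck_t)$ satisfy the DEC and have null expansion exactly $\theta^+$. Pull them back by the diffeomorphism which is $x\mapsto x+(c^{-1}-1)(1-\chi_r(x))x$ on each end, for a fixed large $r$, and the identity elsewhere. Composition with these diffeomorphisms is strongly continuous. So as $t\to0$, the resulting data tend to $(g,k)$ in $W^{2,p}_{-q}\times W^{1,p}_{-q-1}$, and their constraints converge in $L^1$. The energy-momentum vector of each end is
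\[c^{n-2}\big(\bp+t\dot\bp+o(t)\big)=\bp-tz+o(t),\qquad z=(n-2)\bp-\dot\bp .\]
Since $E>|P|$, we have $z\in\Int\cK$ if $\eta$ was chosen small. Apply Proposition \ref{approx} in each end, with $u_t^*$ equal to the chosen end, and take $t$ small.
\end{proof}

\begin{rk}\label{threshold}
If $q>\frac{n-1}2$, then $\cN$ is continuous into $L^1(\langle x\rangle dx)$. The moments $\int x^iL_0h$ therefore exist for vacuum ends and are continuous in $\X$. Translating an end with $E\ne0$ changes these moments and not $(E,P)$. So a vacuum data set cannot be approximated by vacuum data which end in a fixed nontrivial translate of its own end.
\end{rk}

\subsection{Prescribed ends with fixed interior}

Theorem \ref{local}(c) follows by applying Proposition \ref{approx} to the curve below, with $u_t^*$ equal to the prescribed end.

\begin{prop}\label{lower}
Suppose that an end $u$ of finite mass satisfies the DEC, has $|E|\neq|P|$, and is not stationary. For every $R$ there is a smooth curve $u_t\in\X$ of regular data, with $u_0=u$ and $u_t=u$ on $B_R$, such that
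\[\Phi(u_t)=(1+t\psi)\Phi(u)\ \text{ for some }\psi\in C_c^\infty,\qquad -\tfrac d{dt}\big|_{t=0}\,\bp(u_t)\in\Int\cK .\]
\end{prop}

\begin{proof}
Replacing $u$ by $u^{[\lambda]}$ with $\lambda$ large, we may assume that $u$ is small and look for a curve in $u+\X_0$. Write $\cN'=D\cN_u$. Let $w$ and $\psi$ be smooth and compactly supported in $\{|x|>1\}$. The implicit function theorem gives $f_t\in\Y_0$, with $f_0=0$, such that $u_t=u+tw+S_\infty f_t$ has constraints $(1+t\psi)\Phi(u)$. These data are regular by Lemma \ref{reg}. The derivative $f=\dot f_0$ satisfies
\begin{equation}\label{lin}
f+\cN'S_\infty f=\psi\Phi(u)-D\Phi_uw .
\end{equation}
In particular $f\in L^1$, and \eqref{ADM} gives $\frac d{dt}|_{t=0}\,\bp(u_t)=\int f$. As $(w,\psi)$ varies, these vectors form a linear subspace of $\R^{1+n}$. If it meets $\Int\cK$, we are done. Otherwise it is orthogonal to some nonzero $z=(a,b)\in\cK$, and we show that the end is stationary.

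For $w=(\gamma,\varpi)$ we can write $\cN'w=c_2\,\partial w'+c_1w'+c_0\gamma$, where $c_j\in W^{j,p}_{-q-2+j}$ has norm $O(\|u\|)$. Thus the formal adjoint $\cN'^*$ maps $\R^{1+n}\oplus W^{2,p}_{-q}$ to $L^p_{-q-2}\times W^{1,p}_{-q-1}$ with small norm. The formal adjoint
\[S_\infty^*=\Delta^{-1}\cH^*(1-\chi+\chi L^*S^*)\]
is bounded from the latter space to $W^{2,p}_{-q}$. A Neumann series therefore gives $\xi\in z+W^{2,p}_{-q}$ with $\xi+S_\infty^*\cN'^*\xi=z$. Since $q\ge\frac{n-2}2$, the pairings in the adjoint identities are continuous, and so these identities hold by density. With \eqref{lin} we get
\[0=\int z\cdot f=\int\xi\cdot(f+\cN'S_\infty f)=\int\xi\cdot\big(\psi\Phi(u)-D\Phi_uw\big)\]
for all $w$ and $\psi$. Hence $\xi\cdot\Phi(u)=0$ and $D\Phi_u^*\xi=0$ on $\{|x|>1\}$.

By Lemma \ref{BC}, $aP=-Eb$. As $a\ge|b|$, $a>0$ and $|E|\ne|P|$, it follows that $a>|b|$. So for large $|x|$ we have $\xi\in\Int\cK$, and then $\xi\cdot\Phi(u)=0$ and the DEC force $\Phi(u)=0$. Thus the end is stationary, contrary to assumption.
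\end{proof}

\section{Stationary ends}\label{stat}

We prove Theorem \ref{rigid} by comparing the perturbed data with a suitably chosen slice of the Killing development. Let $(N,X)$ be the KID, with limit $z=(a,b)$ normalized by $a^2-|b|^2=1$. Constants may depend on $z$, but not on the scale $\lambda$.

Replace $u$ by $u^{[\lambda]}$, and rescale and cut off $(N,X)-z$ in the same way as $h$. Redefine $\pi$ on $B_{1/2}$ so that \eqref{KID} holds on all of $\R^n$. By Lemma \ref{BC}, $\bp(u)=\m\,(a,-b)$, where $\m$ is a fixed positive multiple of $\lambda^{2-n}$. By \eqref{scaling},
\begin{equation}\label{small}
\ve_0:=\|u\|_\X+\|(N,X)-z\|_{W^{2,p}_{-q}}\quad\text{satisfies}\quad\ve_0^2=o(\m)\quad\text{as }\lambda\to\infty .
\end{equation}

\subsection{Slices of the Killing development}

In the coordinates $y=(0,x)+tz$, the Killing field $\partial_t$ is the constant vector $z$. The Killing development is $\mathbf g=\mathbf g_0+\mathbf h\circ\mathrm{pr}$, where $\mathbf g_0$ is the Minkowski metric, $\mathrm{pr}(y)=x$, and $\|\mathbf h\|_{W^{2,p}_{-q}}\le C\ve_0$.

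Let $\cZ$ be the space of maps $\zeta:\R^n\to\R^{1+n}$ which vanish on $B_1$ and satisfy $\partial(\zeta-\kappa)\in W^{2,p}_{-q}$ for some linear $\kappa\in\fk$. With the norm $|\kappa|+\|\partial(\zeta-\kappa)\|$, it is separable and reflexive. There is a unique $\Omega\in\mathfrak{so}(1,n)$ with $\kappa(x)=\Omega(0,x)$. For small $\zeta$, let $u_\zeta$ be the data induced from $\mathbf g$ by the embedding
\[\iota_\zeta(x)=(0,x)+\zeta(x)+(1-\chi(x))(e^\Omega-I-\Omega)(0,x).\]
Let $\xi_\zeta$ correspond to the lapse and shift of the Killing field along $\iota_\zeta$, and put $z_\zeta=e^{-\Omega}z=(a_\zeta,b_\zeta)$. Define
\[G\zeta=\big(\partial_i\zeta^j+\partial_j\zeta^i,\ \ \partial_i\partial_j\zeta^0-(\Delta\zeta^0)\delta_{ij}\big).\]
This operator has kernel $\fk$, satisfies $LG=0$, and maps $\cZ$ to $\X_0$.

\begin{lem}\label{slices}
For small $\zeta$, we have $u_\zeta\in u+\X_0$, and on $\{|x|>\frac12\}$ the data $u_\zeta$ are vacuum with KID $\xi_\zeta$. The map $\zeta\mapsto u_\zeta$ is weakly sequentially continuous, and
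\begin{gather*}
\|u_\zeta-G\zeta\|_\X\le C(\ve_0+\|\zeta\|^2),\qquad\|\xi_\zeta-z_\zeta\|_{W^{2,p}_{-q}}\le C(\ve_0+\|\zeta\|),\\
\|u_{\zeta_1}'-u_{\zeta_2}'\|_{L^2}\le C\|\zeta_1-\zeta_2\| .
\end{gather*}
\end{lem}

\begin{proof}
We have $\partial\iota_\zeta-e^\Omega|_{\R^n}=O(\|\zeta\|)$ in $W^{2,p}_{-q}$. So $\varphi_\zeta=\mathrm{pr}\circ\iota_\zeta$ is a diffeomorphism of $\R^n$ which fixes $B_1$ pointwise. Composition with $\varphi_\zeta$ is uniformly bounded on our weighted spaces of order at most $2$, and the same holds for convex combinations of such maps. The $W^{3,p}_{\mathrm{loc}}$ diffeomorphism $(t,x)\mapsto\iota_\zeta(x)+tz$ identifies the Killing development of $(u_\zeta,\xi_\zeta)$ with $\mathbf g$. This gives the vacuum and KID equations.

The induced metric and $\xi_\zeta$ are smooth functions of $\partial\iota_\zeta$ and $\mathbf h\circ\varphi_\zeta$. The quantity $u_\zeta'$ is linear in $\partial^2\iota_\zeta$ and $(\partial\mathbf h)\circ\varphi_\zeta$, with coefficients that are such functions. If $\mathbf h=0$, then, because $e^\Omega$ is a Lorentz transformation, $\zeta\mapsto u_\zeta$ is a smooth map into $\X$ with differential $G$ at $0$. The terms containing $\mathbf h$ are $O(\ve_0)$. This proves the first two estimates.

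Next, $|\varphi_{\zeta_1}-\varphi_{\zeta_2}|\le C\langle x\rangle\|\zeta_1-\zeta_2\|$. Integrating along the segment between the two maps shows that $\mathbf h\circ\varphi_\zeta\in L^\infty$ and $(\partial\mathbf h)\circ\varphi_\zeta\in L^p_{-q-1}\subset L^2$ are Lipschitz in $\zeta$. This proves the third estimate. Finally, weak convergence in $\cZ$ implies $C^2_{\mathrm{loc}}$ convergence of $\iota_\zeta$. Then $u_\zeta$ converges locally uniformly and is bounded in $\X$, so it converges weakly.
\end{proof}

\subsection{Coercivity}

Write $\|f\|_{-1}=\|\partial\Delta^{-1}f\|_{L^2}$ for the $\dot H^{-1}$ norm.

\begin{lem}\label{gauge}
There are a bounded linear map $T:\X_0\to\cZ$ and $c>0$ such that, for every $v\in\X_0$, the tensor $w=v-GTv$ satisfies
\[Q_z(w)\ge c\|w'\|_{L^2}^2-C\|Lw\|_{-1}^2 .\]
\end{lem}

\begin{proof}
Let $(h,\pi)=v-\cH\Delta^{-1}Lv$, which lies in $\ker L$. Solve
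\[\Delta\zeta^0=-\tfrac1{n-1}\tr\pi,\qquad\Delta\zeta^j=\partial_ih_{ij}-\tfrac12\partial_j\tr h,\qquad\partial\zeta\in W^{2,p}_{-q},\quad\zeta(0)=0 .\]
To do so, apply $\Delta^{-1}$ to the gradients of the right sides; the resulting one-forms are closed. Then $v_1=(h_1,\pi_1):=(h,\pi)-G\zeta$ satisfies $Lv_1=0$, $\tr\pi_1=0$ and $\Div h_1=\frac12\partial\tr h_1$. It follows that $\tr h_1$ is harmonic, hence zero. So $h_1$ and $\pi_1$ are trace-free and divergence-free, and \eqref{Q} gives
\[Q_z(v_1)\ge(a-|b|)\int\tfrac18|\partial h_1|^2+\tfrac12|\pi_1|^2 .\]

Now subtract from $\zeta$ its $L^2(B_1)$ projection onto $\fk$. On $B_1$ we have $v=0$, so $G\zeta=-v_1-\cH\Delta^{-1}Lv$ there. The Korn, Poincar\'e and Hardy inequalities give
\[\|\zeta\|_{H^2(B_1)}\le C\big(\|v_1'\|_{L^2}+\|Lv\|_{-1}\big).\]
Extend $\zeta|_{B_1}$ to a map $\hat\zeta$ supported in $B_2$, using a linear extension operator bounded on $H^2$ and on $W^{3,p}$. Set $Tv=\zeta-\hat\zeta$. Then
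\[w=v_1+G\hat\zeta+\cH\Delta^{-1}Lv,\qquad Lw=Lv,\qquad\|w'\|_{L^2}\le C\big(\|v_1'\|_{L^2}+\|Lw\|_{-1}\big).\]
Integration by parts in \eqref{Q} shows that $Q_z(v_1+G\hat\zeta)=Q_z(v_1)$. Since $\|(\cH\Delta^{-1}Lv)'\|_{L^2}\le C\|Lw\|_{-1}$, the lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{lem}\label{expand}
Let $\zeta\in\cZ$ and $w\in\X_0$ have norm $O(\ve_0)$. Suppose that $\rho=\Phi(u_\zeta+w)-\Phi(u_\zeta)$ is integrable, and let $d=\bp(u_\zeta+w)-\bp(u_\zeta)$. Then
\begin{gather}
z_\zeta\cdot d=\int\xi_\zeta\cdot\rho+Q_z(w)+O\big(\ve_0\|w'\|_{L^2}^2\big),\label{e1}\\
|d|\le\|\rho\|_{L^1}+C\ve_0\|w'\|_{L^2},\qquad\|Lw\|_{-1}^2\le C\ve_0\big(\|\rho\|_{L^1}+\|w'\|_{L^2}^2\big).\label{e2}
\end{gather}
\end{lem}

\begin{proof}
Let $\gamma$ be the metric part of $w$, and put $W=|w'|+|\gamma|/\langle x\rangle$. By Hardy's inequality, $\|W\|_{L^2}\le C\|w'\|_{L^2}$. The quantities $u_\zeta'$, $w'$ and $\partial\xi_\zeta$ are $O(\ve_0/\langle x\rangle)$ pointwise and $O(\ve_0)$ in $L^2$.

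Let $\cN'=D\cN_{u_\zeta}$. The functional $w\mapsto\int(\xi_\zeta-z_\zeta)\cdot Lw+\xi_\zeta\cdot\cN'w$ is continuous on $\X$. By the KID equation it vanishes on $C_c^\infty(\{|x|>\frac12\})$, hence on $\X_0$. Since $d=\int Lw$, we get
\[z_\zeta\cdot d=\int\xi_\zeta\cdot\rho-\int\xi_\zeta\cdot\big(\cN(u_\zeta+w)-\cN(u_\zeta)-\cN'w\big).\]
By \eqref{structure}, the last bracket equals $\partial_iF^i+\mathsf B(0)(w',w')+O(\ve_0W^2)$, where $|F^i|\le C\langle x\rangle W^2$ and $F^i=o(|x|^{1-n})$. Integrating by parts gives \eqref{e1}.

Similarly, $\rho-Lw=\cN(u_\zeta+w)-\cN(u_\zeta)=\partial_iF_1^i+F_2$, where $|F_1|\le C\ve_0W$, $F_1=o(|x|^{1-n})$, and $|F_2|\le C(|u_\zeta'|+|w'|)W$. Integration gives the bound on $d$. Hardy's inequality gives $\|\rho-Lw\|_{-1}\le C\ve_0\|w'\|_{L^2}$. Finally,
\[\|\rho\|_{-1}^2\le\|\rho\|_{L^1}\|\Delta^{-1}\rho\|_{L^\infty}\le C\ve_0\|\rho\|_{L^1}.\qedhere\]
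\end{proof}

\subsection{Proof of Theorem \ref{rigid}}

We work with $\zeta$ in a closed ball of radius $C_1\ve_0$ in $\cZ$, where $C_1$ is a large constant.

First we check that all these slices have the same mass. By Lemma \ref{BC}, $\bp(u_\zeta)=\m(\zeta)(a_\zeta,-b_\zeta)$ for some number $\m(\zeta)$. Apply \eqref{e1} at $\zeta_1$ with $w=u_{\zeta_2}-u_{\zeta_1}$, for which $\rho=0$. By Lemma \ref{slices},
\[\m(\zeta_2)\,(a_{\zeta_1}a_{\zeta_2}-b_{\zeta_1}\cdot b_{\zeta_2})-\m(\zeta_1)=O(\|\zeta_1-\zeta_2\|^2).\]
The bracket is $1+O(\|\zeta_1-\zeta_2\|^2)$, so $\m(\zeta)$ has derivative zero. Hence $\m(\zeta)=\m$.

Now let $\tilde u\in u+\X_0$ satisfy the DEC outside $B_1$, with
\[\|\tilde u-u\|_\X\le\ve_0,\qquad\|\Phi(\tilde u)-\Phi(u)\|_{L^1}\le\ve_0^2 .\]
Once $\lambda$ is fixed, these conditions hold for the rescaled data of the theorem if $R=\lambda$ and $\ve$ is small. By Lemma \ref{slices}, the map
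\[\zeta\longmapsto T(\tilde u-u_\zeta+G\zeta)\]
sends our ball to itself and is weakly sequentially continuous. The ball is convex, and it is compact and metrizable in the weak topology. So the Schauder--Tychonoff theorem gives a fixed point $\zeta$. With $v=\tilde u-u_\zeta+G\zeta$, the difference $w=\tilde u-u_\zeta$ equals $v-GTv$. Thus Lemmas \ref{gauge} and \ref{expand} both apply to $w$.

The function $\rho$ vanishes on $B_1$ and equals $\Phi(\tilde u)\in\cK$ elsewhere. As $\xi_\zeta$ is uniformly close to $z\in\Int\cK$, we have $\xi_\zeta\cdot\rho\ge c|\rho|$. Put $\mathcal E=\|\rho\|_{L^1}+\|w'\|_{L^2}^2$. For small $\ve_0$, and with a smaller $c>0$, the two lemmas give
\[z_\zeta\cdot d\ge c\,\mathcal E,\qquad|d|^2\le C\ve_0^2\,\mathcal E .\]
Since $\bp(\tilde u)=\m\,(a_\zeta,-b_\zeta)+d$, its Lorentzian square $\tilde\m^2$ satisfies
\[\tilde\m^2\ge\m^2+2\m\,z_\zeta\cdot d-|d|^2\ge\m^2+(2c\,\m-C\ve_0^2)\,\mathcal E .\]
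By \eqref{small}, we can fix $\lambda$ so large that the last bracket is positive. This proves the inequality. If equality holds, then $w=0$, so $\tilde u=u_\zeta$ is a slice of $\mathbf g$.

For the last assertion, it suffices to know that a stationary end with $E>|P|$ has only one normalized KID with future timelike limit. By Lemma \ref{BC}, two such KIDs have the same limit, so their difference lies in $W^{2,p}_{-q}$. After rescaling, it annihilates $D\Phi_u(\X_0)$. This is all of $\Y_0$, because $D\Phi_uS_\infty$ is close to the identity. So the difference vanishes for large $|x|$. Hence, if $u_\zeta$ is a boosted Schwarzschild slice near infinity, then $\xi_\zeta$ is its static KID, and $\mathbf g$ is Schwarzschild near infinity. \qed

\medskip
In particular, an end as in Lemma \ref{models} with the strict DEC and the same energy-momentum cannot be attached to a stationary end in the manner of Theorem \ref{local}(c).

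\section{Several black holes}

\begin{proof}[Proof of Theorem \ref{bodies}]
Write $x=(s,y)\in\R\times\R^{n-1}$, and let $x_j=(20j,0)$. Let $\chi^j$ and $S^j$ be the translates of $\chi$ and $S$ to $x_j$. Let $\X_0$ and $\Y_0$ now consist of the elements which vanish on every $B_1(x_j)$. In \eqref{Sinfty}, replace $1-\chi$ by $1-\sum\chi^j$ and $SL\chi$ by $\sum S^jL\chi^j$. Then $S_\infty:\Y_0\to\X_0$ is again a right inverse of $L$, and the proof of Lemma \ref{reg} is unchanged. Put
\[\bar u=\sum_j(\chi u_j^{[\lambda]})(\cdot-x_j),\qquad\bar f=\sum_j\big(\chi\Phi(u_j^{[\lambda]})\big)(\cdot-x_j).\]
The argument of Section \ref{harm} gives regular data $\tilde u=\bar u+V(f)$ with $\Phi(\tilde u)=\bar f$ and $\|\tilde u\|=o(\lambda^{-q})$. Replace each $B_1(x_j)$ by the rescaled copy of $M^j_\lambda$, and undo the scaling. This gives the first two properties. The third follows from \eqref{ADM}, because
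\[\bp(\tilde u)=\int\bar f+O(\|\tilde u\|^2)=\lambda^{2-n}\Big(\sum_j\bp(u_j)+o(1)\Big).\]

For the last property we stay in the rescaled picture. Let $r(x)=\min_j|x-x_j|$. On $\{r\ge R/\lambda\}$, the quantity $|h|+r(|\partial h|+|\pi|)$ of the glued data is as small as we like, provided that $R$ and then $\lambda$ are large. Choose a smooth function $F_0(s)$ such that
\[F_0(s)=(s-20j)^2\ \text{ for }|s-20j|\le1,\qquad F_0\ge1\ \text{ elsewhere},\qquad-1\le F_0''\le C .\]
The spacing of the points allows this. The function $F=F_0(s)+|y|^2$ equals $r^2$ where $r\le1$, is at least $1$ elsewhere, and satisfies $|\partial F|\le Cr$. Its Hessian is bounded, with eigenvalues $F_0'',2,\dots,2$. Since $n\ge3$, the trace of the Hessian over any hyperplane is at least $1$. Therefore, on $\{r\ge R/\lambda\}$, the glued data satisfy
\begin{equation}\label{barrier}
\Delta_gF>0,\qquad\tr_\Pi\nabla^2F+|\nabla F|\tr_\Pi k>0\quad\text{for every hyperplane }\Pi .
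\end{equation}

Suppose that a trapped region with boundary $\Sigma$ meets $\{r>R/\lambda\}$. On its intersection with $\{r\ge R/\lambda\}$, the function $F$ attains its maximum at a point with $r>R/\lambda$. By \eqref{barrier}, this point lies on $\Sigma$. There $\nabla F$ is a nonnegative multiple of the outward normal, and $H\le-\tr_\Sigma k$. So
\[0\ge\Delta_\Sigma F=\tr_\Sigma\nabla^2F-H|\nabla F|\ge\tr_\Sigma\nabla^2F+|\nabla F|\tr_\Sigma k,\]
which contradicts \eqref{barrier}. Thus every trapped region is a disjoint union of trapped regions of the original data sets.
\end{proof}

\appendix
\section{Regularity of the corrections}\label{app}

\begin{proof}[Proof of Lemma \ref{reg}]
Let $u=(h,\pi)=\bar u+v$ and $Z=\Delta^{-1}f$. Separate the highest derivatives of $v$ in $\Phi(u)$, and use $LSf=f$ or $LS_\infty f=f$. We obtain
\[f+\sum_jc_j\,T_jf=F .\]
Here $T_jf$ runs over the components of $\partial(Sf)'$, $\partial(S_\infty f)'$ and $\partial^2Z$. The $c_j$ are smooth functions of $(\chi,h,Z)$ which vanish when $h=0$ and $Z=0$. The right side $F$ is a smooth function of $x$, $h$, $u'$, $Z$, $\partial Z$, $\partial\bar u'$ and $\Phi(u)$.

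Each $T_j$ is locally a pseudodifferential operator of order zero. It is bounded on $\Y$, and on the weighted H\"older space $C^{0,\beta}_{-q-2}$ for $0<\beta<1$. Given $\psi\in C_c^\infty$, take $r\ge1$ with $\chi_r=1$ on the support of $\psi$. Then
\[\Big(I+\sum_j\chi_rc_jT_j\Big)(\psi f)=\psi F+\sum_j\chi_rc_j\,[T_j,\psi]f .\]
The quantities $|\chi_rc_j|+\langle x\rangle|\partial(\chi_rc_j)|$ are small, uniformly in $r$. So the same Neumann series inverts the operator on the left on $\Y$ and on $C^{0,\beta}_{-q-2}$, both for $\beta=\alpha$ and for $\beta=\beta_0:=\min(\alpha,1-\frac np)$.

The right side has compact support, and the commutators gain one derivative locally. By Morrey's inequality, the right side is in $C^{0,\beta_0}$. Hence $f\in C^{0,\beta_0}_{\mathrm{loc}}$. Then $u'$, $\partial Z$ and the commutator terms are $C^1$, so the right side is in $C^{0,\alpha}$. Hence $f\in C^{0,\alpha}_{\mathrm{loc}}$, and $v$ is regular.
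\end{proof}

\end{document}
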